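\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newenvironment{pf}{\par\noindent{\em Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Eigenvalues and entropy on the sphere,\\ directly from conformal symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\begin{minipage}{13cm}
{\bf Abstract}: We give a short proof of the sharp entropy inequality on
the sphere, as stated by Branson and {\O}rsted, together with its cases of
equality. The Hardy--Littlewood--Sobolev inequality is not used. We
minimize the deficit under a constant ceiling, move the center of mass of
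the minimizer to the origin by a conformal map, and compare the result with
its mirror images. We also shorten the derivation, from the conformal
vector fields, of the spectra of the Laplacian, the Dirac operator, and
their families of intertwinors.
\end{minipage}\end{center}

\subsection*{Introduction}

The conformal group of the round sphere is noncompact, and for analysis
this cuts both ways. The group is large enough to dictate the eigenvalues
of the natural operators and the extremals of the natural inequalities. It
also lets minimizing sequences concentrate at a point, and much of the work
in proving those inequalities goes into preventing this.

In \cite{BO}, Branson and {\O}rsted obtained the spectra of the conformal
Laplacian, the Dirac operator and the associated intertwinors from
commutation relations with conformal vector fields. Their scalar argument
leads up to the sharp entropy inequality \cite[Theorem 8]{BO}, a result
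which goes back to Beckner \cite{Be92,Be97}. At that point they import a
deep theorem: the inequality is obtained by differentiating the sharp
Hardy--Littlewood--Sobolev (HLS) inequalities \cite{Li,Be93} at an
endpoint.

This is still the standard route; see \cite{FKT,CW}. It requires a proof of
sharp HLS, either by the Riesz rearrangement inequality and a convergence
argument \cite{Li,CL}, or by an existence theorem for optimizers followed
by their identification \cite{FL1,FL2}. Since strict inequality can be lost
in the limit, the cases of equality then need a separate argument. One was
given in \cite{Be97}, and another follows from the method of moving spheres
in \cite{FKT}.

In this paper we prove the inequality and its cases of equality together
(Theorem \ref{entropy}), with none of these inputs. We minimize the deficit
only over functions with $0\le f\le M$, so that nothing can concentrate. A
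conformal map puts the center of mass of the minimizer at the origin, and
turns the ceiling $M$ into a monotone function of one linear coordinate.
Such a ceiling still allows us to sort the values of the minimizer across
any hyperplane through the origin. Sorting lowers the deficit unless the
function is already sorted, and a sorted function with center of mass at
the origin is symmetric. So the transformed minimizer is constant.

The ingredients have a history. Sorting across a hyperplane is the
polarization used by Baernstein and Taylor \cite{BT}. Conformal
normalization of the center of mass is Hersch's device \cite{He}, applied
to HLS by Frank and Lieb \cite{FL2}, who in \cite{FL1} identify optimizers
through their reflection symmetries. A ceiling proportional to the expected
extremal is a source of compactness in the iteration of Carlen and Loss
\cite{CL}. Lemmas \ref{kernel} and \ref{invariance} are known (see
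\cite{Be92,FKT}) and are proved here directly. Our contribution is the
combination in Proposition \ref{minimizers}, which we have not seen
elsewhere. It needs no symmetric decreasing rearrangement, iteration,
concentration compactness, or Euler--Lagrange equation.

We also reprove the spectral results of \cite{BO} (there Propositions 4, 7
and 9, Corollary 6, and Theorems 11 and 12). The ladder operators, the idea
of descent and the recursions for the intertwinors are theirs; see also
\cite{CHK} for ladders of this kind. The longest calculations in \cite{BO}
evaluate sums of products of ladder operators, in order to show that these
operators do not annihilate an eigenfunction. We replace each such
calculation by a contraction with the position vector.

\subsection*{The Laplacian and its intertwinors}

Let $n\ge2$ and $m:=n/2$. Let $x_0,\dots,x_n$ be the coordinate functions
on $S^n\subset\R^{n+1}$, also regarded as multiplication operators. The
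vector fields $T_i:=-\operatorname{grad}x_i$ are conformal, with divergence
$nx_i$, and
\begin{equation}\label{sums}
\sum_ix_i^2=1,\qquad\sum_ix_iT_i=0,
\end{equation}
the second identity being the gradient of the first. Let $\Delta\ge0$ be
the Laplacian, $D:=\Delta+m(m-1)$ the conformal Laplacian, and
$U_i:=T_i+mx_i$. The classical conformal covariance of $D$, and the product
rule, give respectively
\begin{equation}\label{relations}
D(U_i-x_i)=(U_i+x_i)D,\qquad Dx_i=x_iD+2U_i.
\end{equation}

For real $s$, put
$$
E_s:=\ker\big(D-(m+s)(m+s-1)\big)=\ker\big(\Delta-s(s+n-1)\big),
$$
and note that $E_s=E_{1-n-s}$. Let $\varphi\in E_s$ and $q:=m+s-1$.
Subtracting $q$ times the second relation in (\ref{relations}) from the
first, we find
\begin{align*}
D(T_i-sx_i)\varphi
&=q(q+1)\big(T_i+(2-s)x_i\big)\varphi-2q(T_i+mx_i)\varphi\\
&=q(q-1)(T_i-sx_i)\varphi.
\end{align*}
Together with (\ref{sums}), this gives
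\begin{equation}\label{ladder}
(T_i-sx_i)E_s\subset E_{s-1},\qquad\sum_ix_i(T_i-sx_i)=-s.
\end{equation}
(The second formula is Euler's identity for the $s$-homogeneous extension
of a function on $S^n$.)

\begin{propo}\label{laplace}
The eigenvalues of $\Delta$ are exactly the $j(j+n-1)$, and those of $D$
the $(m+j)(m+j-1)$, for $j=0,1,2,\dots$. The space $E_j$ consists of the
restrictions of the $j$-homogeneous harmonic polynomials.
\end{propo}

\begin{pf}
By (\ref{ladder}), if $E_s\ne0$ and $s\ne0$, then $E_{s-1}\ne0$. Every
eigenvalue of $\Delta$ is $s(s+n-1)$ for some $s\ge0$. If $s$ were not an
integer, we could descend to a parameter in $(-1,0)$, where the eigenvalue
is negative. Conversely, descent from $E_{1-n}=E_0\ni1$ never stops, so
$E_j=E_{1-n-j}\ne0$.

For $j\ge1$, (\ref{ladder}) gives $E_j\subset\sum_ix_iE_{j-1}$, so by
induction each element of $E_j$ is the restriction of a $j$-homogeneous
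polynomial. Such a polynomial is harmonic exactly when its restriction
$\varphi$ lies in $E_j$, since in polar coordinates
$\Delta_{\R^{n+1}}(\rho^j\varphi)=\rho^{j-2}(\Delta-j(j+n-1))\varphi$.
\end{pf}

For $\varphi\in E_j$, apply (\ref{ladder}) with $s=1-n-j$ and with $s=j$:
$$
\varphi_i^+:=\frac{(T_i+(j+n-1)x_i)\varphi}{2j+n-1}\in E_{j+1},\qquad
\varphi_i^-:=\frac{(jx_i-T_i)\varphi}{2j+n-1}\in E_{j-1}.
$$
Here $\varphi_i^-=0$ if $j=0$, and some $\varphi_i^+$ is nonzero if
$\varphi$ is. We have
\begin{equation}\label{split}
x_i\varphi=\varphi_i^++\varphi_i^-,\qquad
U_i\varphi=(m+j)\varphi_i^+-(m+j-1)\varphi_i^-.
\end{equation}
In particular the sum of the $E_j$ contains all polynomials, so it is dense
in $L^2$. By (\ref{split}), an operator $A_{2r}$ with eigenvalue $a_j$ on
$E_j$ satisfies
\begin{equation}\label{intertwine}
A_{2r}(U_i-rx_i)=(U_i+rx_i)A_{2r}\qquad(i=0,\dots,n)
\end{equation}
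if and only if $(m+j-r)a_{j+1}=(m+j+r)a_j$ for all $j\ge0$. A solution of
this recursion is determined by $a_0$, unless $r=m+l$ for an integer
$l\ge0$. In that case $a_0=\dots=a_l=0$, and it is determined by $a_{l+1}$.
The functional equation of $\Gamma$ now gives:

\begin{propo}\label{scalarint}
For each $r\in\mathbb{C}$, there is a nonzero function $A_{2r}$ of $D$
satisfying {\rm(\ref{intertwine})}, unique up to a constant factor. Its
eigenvalue on $E_j$ is $\Gamma(m+j+r)/\Gamma(m+j-r)$, or the residue of
this expression in $r$ when $r\in\{-m,-m-1,\dots\}$.
\end{propo}

For example, $A_1$ has the eigenvalues $j+(n-1)/2$, and for positive
integral $r$ we get $A_{2r}=\prod_{p=1}^r\{\Delta+(m+p-1)(m-p)\}$.

\subsection*{The sharp entropy inequality}

All integrals over $S^n$ are taken in normalized measure. Let $H$ be the
operator whose eigenvalue on $E_j$ is
$$
\mu_j:=\frac2m+\frac2{m+1}+\dots+\frac2{m+j-1}\qquad(\mu_0=0).
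$$
This is the $r$-derivative at $0$ of $A_{2r}$, normalized by $A_{2r}1=1$.
For a bounded measurable real function $f$, with components $f_j\in E_j$,
put
\begin{align*}
Q(f)&:=\int fHf=\sum_j\mu_j\|f_j\|_2^2\in[0,\infty],\\
\Ent(f^2)&:=\int f^2\log f^2-\Big(\int f^2\Big)\log\int f^2,
\end{align*}
where $0\log0=0$. We shall show that the {\em deficit}
$$
\cF(f):=Q(f)-\frac2n\Ent(f^2)
$$
is nonnegative for $f\ge0$, and find where it vanishes.

\begin{lem}\label{kernel}
Let $K(x,y):=c\,|x-y|^{-n}$, where
$c:=2\int_0^\pi\sin^{n-1}\theta\,d\theta$. Then
$$
Q(f)=\frac12\iint K(x,y)\big(f(x)-f(y)\big)^2dx\,dy.
$$
\end{lem}

\begin{pf}
For $0<t<1$, the Poisson kernel
$$
p_t(x,y)=\frac{1-t^2}{\big((1-t)^2+t|x-y|^2\big)^{(n+1)/2}}
$$
acts on $E_j$ as $t^j$, by Proposition \ref{laplace}. Hence
$$
\sum_j(1-t^j)\|f_j\|_2^2=\frac12\iint p_t(x,y)\big(f(x)-f(y)\big)^2dx\,dy.
$$
Integrate this over $(0,1)$ against $2t^{m-1}(1-t)^{-1}dt$; all terms are
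nonnegative. The left side becomes $Q(f)$. On the right, the substitutions
$s=t^{-1/2}-t^{1/2}$ and then $s=|x-y|\cot\theta$ give the kernel
$4\int_0^\infty(s^2+|x-y|^2)^{-(n+1)/2}ds=K(x,y)$.
\end{pf}

We recall the classical description of the conformal diffeomorphisms of
$S^n$ as M\"obius maps. If $\phi$ is one of them, with conformal factor
$\Omega$ (that is, $|d\phi(\xi)|=\Omega|\xi|$), then
\begin{equation}\label{moebius}
|\phi x-\phi y|^2=\Omega(x)\Omega(y)|x-y|^2,
\end{equation}
and the functions $\Omega^m$ that occur are exactly the
$$
w_b(x):=\big(\sqrt{1+|b|^2}-b\cdot x\big)^{-m},\qquad b\in\R^{n+1}.
$$
The Jacobian of $\phi$ is $\Omega^n$, so $f_\phi:=\Omega^m\,(f\circ\phi)$
defines an action of the conformal group on $L^2$ which preserves inner
products and pointwise order.

\begin{lem}\label{invariance}
$\cF(f_\phi)=\cF(f)$. In particular, $\cF$ vanishes on the constant
multiples of each $w_b$.
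\end{lem}

\begin{pf}
Write $w=\Omega^m$. By (\ref{moebius}),
\begin{equation}\label{Kcov}
K(x,y)=w(x)w(y)K(\phi x,\phi y).
\end{equation}
Let $B$ be the geodesic ball of radius $\varepsilon$ about $x$. By the
choice of $c$,
$$
\int_{S^n\setminus B}K(x,y)\,dy
=2\int_\varepsilon^\pi\frac{\sin^{n-1}\theta}{(2\sin\frac\theta2)^n}\,d\theta
=-2\log\varepsilon+c'+o(1)
$$
as $\varepsilon\to0$, where $c'$ depends only on $n$. The set $\phi B$ lies
between two balls about $\phi x$ of radii $(\Omega(x)+o(1))\varepsilon$. So
(\ref{Kcov}) and the substitution $z=\phi y$ give
\begin{align*}
\int_{S^n\setminus B}K(x,y)w(y)\,dy
&=w(x)\int_{S^n\setminus\phi B}K(\phi x,z)\,dz\\
&=w(x)\big({-2}\log(\Omega(x)\varepsilon)+c'+o(1)\big).
\end{align*}
Comparing the two formulas,
\begin{equation}\label{Hw}
\int K(x,y)\big(w(x)-w(y)\big)\,dy=2w(x)\log\Omega(x).
\end{equation}

Now let $u=f\circ\phi$. With a prime denoting evaluation at $y$ instead of
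$x$,
$$
(wu-w'u')^2=ww'(u-u')^2+(w-w')(wu^2-w'u'^2).
$$
Integrate against $\frac12K$. The first term on the right gives $Q(f)$, by
(\ref{Kcov}). The second is absolutely integrable, because $w$ is
Lipschitz, and is evaluated by symmetry and (\ref{Hw}). The result is
$$
Q(f_\phi)=Q(f)+2\int f_\phi^2\log\Omega.
$$
A change of variables gives
$\Ent(f_\phi^2)=\Ent(f^2)+n\int f_\phi^2\log\Omega$, so the extra terms
cancel in $\cF$. The last assertion holds because $\cF$ vanishes on
constants.
\end{pf}

We come to the main step.

\begin{propo}\label{minimizers}
Let $M>0$. On the set of measurable functions with $0\le f\le M$, the
deficit $\cF$ attains its minimum, and every minimizer is a constant
multiple of some $w_b$.
\end{propo}

\begin{pf}
{\em Existence.} On this set $\Ent(f^2)$ is bounded and $L^2$-continuous,
since $t^2\log t^2$ is Lipschitz on $[0,M]$. Thus $Q$ is bounded along a
minimizing sequence. As $\mu_j\to\infty$ and each $E_j$ is
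finite-dimensional, a subsequence converges in $L^2$. Its limit is a
minimizer, by Fatou's lemma for the series defining $Q$.

{\em Centering.} Let $g$ be any minimizer. Since
$\int g_\phi=\int g\,1_{\phi^{-1}}$, the numbers $\int g_\phi$ are the
values of the continuous nonnegative function $b\mapsto\int gw_b$. This
function tends to $0$ as $|b|\to\infty$. Indeed, $w_b\to0$ uniformly outside
a cap of any fixed radius about $b/|b|$, and since $\|w_b\|_2=1$, the cap
contributes at most $M$ times the square root of its measure. So we may
choose $\phi$ to maximize $\int g_\phi$. Put $h:=g_\phi$. Then
$\int hw_b\le\int h$ for all $b$, and differentiation at $b=0$ gives
\begin{equation}\label{centered}
\int x_ih=0\qquad(i=0,\dots,n).
\end{equation}
Write $1_\phi=w_a$. By Lemma \ref{invariance}, $Q(h)<\infty$, and $h$
minimizes $\cF$ among the functions with $0\le f\le Mw_a$.

{\em Reflection.} Let $\sigma$ be the reflection in any hyperplane through
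the origin. Choose the unit normal $e$ so that $e\cdot a\ge0$, and let $C$
be the hemisphere $\{e\cdot x>0\}$. Then $w_a\ge w_a\circ\sigma$ on $C$.
Define
$$
h^*:=\max(h,h\circ\sigma)\ \text{ on }C,\qquad
h^*:=\min(h,h\circ\sigma)\ \text{ off }C.
$$
On $C$, both $h$ and $h\circ\sigma$ are at most $Mw_a$, and off $C$ we have
$h^*\le h$. So $0\le h^*\le Mw_a$. Also $h^*$ has the same distribution as
$h$, hence the same entropy. By minimality, $Q(h)\le Q(h^*)$.

Split $h=u+v$ into its even and odd parts under $\sigma$. Then $h^*=u+v^*$,
where $v^*$ is the odd function equal to $|v|$ on $C$. Since $\sigma$
preserves each $E_j$, we have $Q(h)=Q(u)+Q(v)$ and $Q(h^*)=Q(u)+Q(v^*)$. By
Lemma \ref{kernel},
$$
Q(v)=\iint_{C\times C}\Big\{K(x,y)\big(v(x)-v(y)\big)^2
+K(x,\sigma y)\big(v(x)+v(y)\big)^2\Big\},
$$
and likewise for $v^*$. Therefore
$$
Q(h)=Q(h^*)+2\iint_{C\times C}\big(K(x,y)-K(x,\sigma y)\big)
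\big(|v(x)v(y)|-v(x)v(y)\big).
$$
The first factor in the integrand is strictly positive, because
$$
|x-\sigma y|^2=|x-y|^2+4(e\cdot x)(e\cdot y).
$$
The second is nonnegative, so it must vanish almost everywhere. That is,
$v$ does not change sign on $C$. But by (\ref{centered}),
$$
0=\int(e\cdot x)\,h=2\int_C(e\cdot x)\,v,
$$
so $v=0$. Thus $h$ is invariant under every reflection, hence under
$O(n+1)$, and is constant. Consequently $g=h_{\phi^{-1}}$ is a constant
multiple of some $w_b$.
\end{pf}

By Lemma \ref{invariance}, the minimum in Proposition \ref{minimizers} is
$0$. Since $M$ is arbitrary, $\cF(f)\ge0$ for every bounded $f\ge0$. If
$\cF(f)=0$, then $f$ is itself a minimizer, and so is a multiple of some
$w_b$; the converse is in Lemma \ref{invariance}. This proves the main
result:

\begin{theorem}\label{entropy}
Let $f$ be a smooth positive function on $S^n$, or more generally a bounded
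measurable nonnegative function with $\int f^2>0$. Then
$$
\frac4n\int f^2\log f\le\frac2n\Big(\int f^2\Big)\log\int f^2+\int fHf.
$$
The two sides are equal exactly when $f^{2/n}$ is, almost everywhere, a
positive constant times the conformal factor of a conformal diffeomorphism
of $S^n$.
\end{theorem}

{\bf Remark}: Convexity of $1/t$ gives
$1/t\le\log(t+\frac12)-\log(t-\frac12)$ for $t\ge1$. Summing over
$t=m,\dots,m+j-1$, we get $\mu_j\le2\log\frac{2j+n-1}{n-1}$. So the
inequality remains true with $2\log\frac{2A_1}{n-1}$ in place of $H$, which
is the weaker form also recorded in \cite[Theorem 8]{BO}.

\subsection*{The Dirac operator and its intertwinors}

Let $P$ be the Dirac operator of $S^n$, and now let
$U_i:=\nabla_{T_i}+mx_i$ act on spinor fields. We use two classical facts.
The first is the Lichnerowicz formula $P^2=\nabla^*\nabla+n(n-1)/4$. It
shows that every eigenvalue satisfies $\lambda^2\ge\frac12$, and that
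\begin{equation}\label{Psquare}
[P^2,x_i]=2U_i.
\end{equation}
The second is the conformal covariance of $P$ \cite{Hi}. Since the Lie
derivative of spinors along the gradient field $T_i$ is $\nabla_{T_i}$
\cite{Ko}, it takes the form
\begin{equation}\label{Pcov}
P(U_i-\tfrac12x_i)=(U_i+\tfrac12x_i)P.
\end{equation}

The operator $Y_i:=[P,x_i]$ is Clifford multiplication by $dx_i$, so
$\sum_ix_iY_i=0$; and (\ref{Psquare}) says that $PY_i+Y_iP=2U_i$. On
$W_\lambda:=\ker(P-\lambda)$, with $B_i:=\lambda x_i+\frac12Y_i$, we
therefore have
$$
Px_i=\lambda x_i+Y_i,\qquad PY_i=2U_i-\lambda Y_i,\qquad
PU_i=\lambda U_i+B_i,
$$
the last by (\ref{Pcov}). It follows that $PB_i=\lambda B_i+U_i$ on
$W_\lambda$, and that $N_i:=U_i-\frac12x_i-\lambda Y_i$ satisfies
$PN_i=-\lambda N_i$ there. Using (\ref{sums}) for the contractions, we get
\begin{equation}\label{spinladder}
\begin{aligned}
(U_i\pm B_i)W_\lambda&\subset W_{\lambda\pm1},&\qquad
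\sum_ix_i(U_i\pm B_i)&=m\pm\lambda,\\
N_iW_\lambda&\subset W_{-\lambda},&\sum_ix_iN_i&=m-\tfrac12.
\end{aligned}
\end{equation}

\begin{propo}\label{dirac}
The eigenvalues of $P$ are exactly the $\pm(m+j)$, for $j=0,1,2,\dots$.
\end{propo}

\begin{pf}
Being self-adjoint and elliptic on a compact manifold, $P$ has an
eigenvalue. By (\ref{spinladder}), if $\lambda$ is an eigenvalue then so is
$-\lambda$, and so is $\lambda\pm1$ unless $\lambda=\mp m$. Descent from a
positive eigenvalue must reach $m$, since otherwise it would enter
$[-\frac12,\frac12]$. So all positive eigenvalues have the form $m+j$, and
$m$ is one of them. Ascent from $m$ gives the rest.
\end{pf}

\begin{theorem}\label{spinint}
The relations
$$
\mathcal{A}\big(U_i-(k+\tfrac12)x_i\big)
=\big(U_i+(k+\tfrac12)x_i\big)\mathcal{A}
$$
hold for $\mathcal{A}=P(P^2-1)(P^2-4)\cdots(P^2-k^2)$ when
$k=0,1,2,\dots$, and for
$$
\mathcal{A}=\sgn(P)^{n+1}\,\frac{\Gamma(P+k+1)}{\Gamma(P-k)}
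$$
when $k\in\mathbb{C}$ and $k+m\notin\mathbb{Z}$.
\end{theorem}

\begin{pf}
Let $0\ne\psi\in W_\lambda$. Since
$(2\lambda^2-\frac12)x_i=N_i-U_i+2\lambda B_i$, (\ref{spinladder}) puts
both $U_i\psi$ and $x_i\psi$ in
$W_{\lambda+1}\oplus W_{\lambda-1}\oplus W_{-\lambda}$. By
(\ref{Psquare}), the $W_\nu$-component of $U_i\psi$ is
$(\nu^2-\lambda^2)/2$ times that of $x_i\psi$. So $\alpha(P)$ satisfies the
relations provided that
$$
\alpha(\nu)(\nu^2-\lambda^2-2k-1)=\alpha(\lambda)(\nu^2-\lambda^2+2k+1)
$$
for all eigenvalues $\lambda,\nu$ with $\nu=-\lambda$ or
$\nu=\lambda\pm1$. Suppose $\alpha$ is odd. Then this condition holds for
$\nu=-\lambda$, and it is unchanged when $\lambda,\nu$ are exchanged or
both negated. It therefore reduces to
$$
(\lambda-k)\,\alpha(\lambda+1)=(\lambda+k+1)\,\alpha(\lambda),\qquad
\lambda=m,m+1,\dots,
$$
which is satisfied by $G(\lambda):=\Gamma(\lambda+k+1)/\Gamma(\lambda-k)$.

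For $k=0,1,2,\dots$, $G$ is the odd polynomial in the statement. For
$k+m\notin\mathbb{Z}$ and $\lambda\in m+\mathbb{Z}$, the formula
$\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ gives
$$
\frac{G(-\lambda)}{G(\lambda)}
=\frac{\sin\pi(k+\lambda)}{\sin\pi(k-\lambda)}=(-1)^n,
$$
so $\sgn(\lambda)^{n+1}G(\lambda)$ is odd on the spectrum of $P$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BT} A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements,
subharmonic functions, and $*$-functions in $n$-space, {\em Duke Math. J.}
{\bf 43} (1976), 245--268.

\bibitem{Be92} W.~Beckner, Sobolev inequalities, the Poisson semigroup, and
analysis on the sphere $S^n$, {\em Proc. Nat. Acad. Sci. USA} {\bf 89}
(1992), 4816--4819.

\bibitem{Be93} W.~Beckner, Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality, {\em Ann. of Math.} {\bf 138} (1993), 213--242.

\bibitem{Be97} W.~Beckner, Logarithmic Sobolev inequalities and the
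existence of singular integrals, {\em Forum Math.} {\bf 9} (1997), 303--323.

\bibitem{BO} T.~Branson and B.~{\O}rsted, Spontaneous generation of
eigenvalues, arXiv:math/0506047.

\bibitem{CHK} V.~Cardoso, T.~Houri and M.~Kimura, Mass ladder operators
from spacetime conformal symmetry, arXiv:1706.07339.

\bibitem{CL} E.~A.~Carlen and M.~Loss, Extremals of functionals with
competing symmetries, {\em J. Funct. Anal.} {\bf 88} (1990), 437--456.

\bibitem{CW} L.~Chen and B.~Wang, Attainment of the sharp stability
constant of Beckner conformal log-Sobolev inequality, arXiv:2610.18327.

\bibitem{FKT} R.~L.~Frank, T.~K\"onig and H.~Tang, Classification of
solutions of an equation related to a conformal log Sobolev inequality,
{\em Adv. Math.} {\bf 375} (2020); arXiv:2003.08135.

\bibitem{FL1} R.~L.~Frank and E.~H.~Lieb, Inversion positivity and the
sharp Hardy--Littlewood--Sobolev inequality, {\em Calc. Var. Partial
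Differential Equations} {\bf 39} (2010), 85--99.

\bibitem{FL2} R.~L.~Frank and E.~H.~Lieb, A new, rearrangement-free proof
of the sharp Hardy--Littlewood--Sobolev inequality, arXiv:1010.5821.

\bibitem{He} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes, {\em C. R. Acad. Sci. Paris S\'er. A}
{\bf 270} (1970), 1645--1648.

\bibitem{Hi} N.~Hitchin, Harmonic spinors, {\em Adv. Math.} {\bf 14}
(1974), 1--55.

\bibitem{Ko} Y.~Kosmann, D\'eriv\'ees de Lie des spineurs, {\em Ann. Mat.
Pura Appl.} {\bf 91} (1972), 317--395.

\bibitem{Li} E.~H.~Lieb, Sharp constants in the Hardy--Littlewood--Sobolev
and related inequalities, {\em Ann. of Math.} {\bf 118} (1983), 349--374.

\end{thebibliography}

\end{document}
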